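# The exact order of the error in weighted stationary phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the least possible error in the stationary phase method with boundary terms when the phase and the amplitude have finite smoothness. The result holds in every dimension and for arbitrary moduli of continuity, and the upper bound is uniform in the position of the stationary point. In dimension one it sharpens the main theorem of McKee, Sun and Ye. We also find the exact regularity threshold in the uniform estimate of Alazard–Burq–Zuily and Lee–Oh.

## 1. Introduction

Write $e(t)=e^{2\pi it}$. For a real function $\phi$ and a function $u$ on a subset of $\mathbb R^d$, put
$$L_\phi u=-\operatorname{div}\frac{u\nabla\phi}{2\pi i|\nabla\phi|^2},\qquad H_j(\phi,u)=\frac{\nabla\phi}{2\pi i|\nabla\phi|^2}L_\phi^{j-1}u,\qquad B_K(\phi,u)=e(\phi)\sum_{j=1}^KH_j(\phi,u)$$
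wherever $\nabla\phi\ne0$. These expressions are zero off the support of $u$. Since $\operatorname{div}(e(\phi)H_j)=e(\phi)(L_\phi^{j-1}u-L_\phi^ju)$, we have
$$u\,e(\phi)=\operatorname{div}B_K(\phi,u)+e(\phi)L_\phi^Ku.\tag{1}$$

### Previous results

McKee, Sun and Ye [11, Theorem 1.2] extended a first-order formula of Huxley [8] as follows. Let $n\ge2$, $f\in C^{2n+3}[\alpha,\beta]$ and $g\in C^{2n+1}[\alpha,\beta]$. Suppose that
$$f''\asymp T/M^2,\qquad f^{(j)}\ll T/M^j\ \ (j\ge2),\qquad g^{(j)}\ll U/N^j,$$
where $M\ge\beta-\alpha$ and $T$ is large, and that $f'(\gamma)=0$ with $\alpha<\gamma<\beta$. Put $\ell=M/\sqrt T$. Then $\int_\alpha^\beta g\,e(f)$ equals the first $n+1$ terms of the stationary phase series, plus $[B_{n+1}(f,g)]_\alpha^\beta$, plus an error
$$\ll U\ell^{2n+4}\!\!\sum_{\Delta\in\{\gamma-\alpha,\,\beta-\gamma\}}\!\Big(\frac{M}{(N\Delta)^{n+2}}+\frac1{\Delta^{2n+3}}+\frac1{N^{2n}\Delta^3}\Big)+U\ell\Big(\frac{\ell}{\min(M,N)}\Big)^{2n+1}.\tag{2}$$

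For smooth compactly supported amplitudes, expansions uniform in parameters are due to Blomer–Khan–Young [4] and Kıral–Petrow–Young [9]. Explicit remainders in one variable were given by Erdélyi [5], Olver [12] and Ali Mehmeti–Dewez [2]. The use of a Fresnel integral when $\gamma$ approaches an endpoint is classical; see Bleistein [3] and also [6].

In $\mathbb R^d$, Hörmander [7, Theorem 7.7.5] expands $\int\psi\,e(\lambda\Phi)$ at a nondegenerate stationary point with remainder $O(\lambda^{-r})$, for $\psi\in C_c^{2r}$ and $\Phi\in C^{3r+1}$. Alazard, Burq and Zuily [1] proved a uniform bound $O(\lambda^{-d/2}/\inf|\det\nabla^2\Phi|)$ when $\nabla\Phi$ is injective. Lee and Oh [10, Theorem 1.2] lowered its regularity requirement to $\psi\in C_c^{\lfloor d/2\rfloor+1}$ and $\Phi\in C^b$ with $b>d/2+1$. They did not determine the threshold.

### What is new

- **Theorem 1** removes the three endpoint errors in (2): the first is unnecessary, and the other two are replaced by explicit terms. It multiplies the last error by a modulus of continuity. It holds for every order and every length of interval.
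- **Theorem 2** treats all dimensions, Lipschitz domains, degenerate stationary points with a homogeneous leading term, and independent orders of smoothness for $f$ and $g$.
- **Theorem 3** shows that the error is optimal for every choice of the parameters and every convex domain containing the stationary zone. No other choice of local main terms does better.
- **Theorem 4** gives a necessary and sufficient regularity condition for the estimate of [1, 10].

The main terms are of classical type. The new contributions are the remainder estimates and their optimality in the classes defined below. All phases are real.

## 2. Statements

A *modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(1)=1$ and $\omega(t)/t$ nonincreasing. Thus
$$\min(1,s)\,\omega(t)\le\omega(st)\le\max(1,s)\,\omega(t).\tag{3}$$
Let $|\nabla^ju|$ be the operator norm of the $j$th derivative. For $u\in C^k$, let $\|u\|_{k,\omega,N}$ be the least $C$ such that
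$$|\nabla^ju|\le CN^{-j}\quad(0\le j\le k),\qquad|\nabla^ku(x)-\nabla^ku(z)|\le CN^{-k}\omega(|x-z|/N).$$
The choice $\omega\equiv1$ gives ordinary $C^k$ bounds, and $\omega(t)=t^\theta$ gives Hölder bounds.

### One variable

Suppose $f''>0$ and $f'(\gamma)=0$. Define $y$ and $G$ by
$$y(x)=\operatorname{sgn}(x-\gamma)\sqrt{2(f(x)-f(\gamma))},\qquad G(y)\,dy=g(x)\,dx.$$
With $(-1)!!=1$, put
$$a_j=\frac{G^{(2j)}(0)}{j!}\Big(\frac i{4\pi}\Big)^j,\qquad R_s(Y)=\frac{(2s-1)!!}{(2\pi i)^s}\int_Y^\infty\frac{e(t^2/2)}{t^{2s}}\,dt.$$
In the notation of [11], $a_j=f''(\gamma)^{-1/2}\varpi_{2j}(-1)^j(2j-1)!!\,(2\pi if''(\gamma))^{-j}$.

**Theorem 1.** *Let $k\ge0$, $A\ge1$ and $0<\ell\le N$. Suppose that on $[\alpha,\beta]$*
$$\|g\|_{k,\omega,N}\le U,\qquad\|f''\|_{k,\omega,N}\le A\ell^{-2},\qquad f''\ge A^{-1}\ell^{-2},$$
*and that $f'(\gamma)=0$ with $\alpha<\gamma<\beta$. Put $J=\lceil k/2\rceil$ and $\varepsilon=\ell/N$. Then*
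$$\int_\alpha^\beta g\,e(f)=e(f(\gamma))\sum_{0\le j\le k/2}a_j\Big\{e(\tfrac18)-R_{J-j}(|y(\alpha)|)-R_{J-j}(y(\beta))\Big\}+\big[B_J(f,g)\big]_\alpha^\beta+O(\mathcal E_0),$$
*where*
$$\mathcal E_0=U\ell\int_1^{2+(\beta-\alpha)/\ell}(\varepsilon/t)^k\,\omega(\varepsilon/t)\,dt.$$
*The implied constant depends only on $k$ and $A$. For $k\ge2$ we have $\mathcal E_0\le U\ell\,\varepsilon^k\omega(\varepsilon)$.*

Section 5 deduces (2) from the case $k=2n+1$, $\omega\equiv1$. Here are three gains under the hypotheses of [11]. The main term has size $U\ell$.

1. If $N=M$ and $\gamma-\alpha\le\ell$, then (2) is at least $U\ell$. Our error is $O(U\ell\,T^{-n-1/2})$.
2. If $\beta-\alpha=M$ and $N=\gamma-\alpha=\ell T^\theta$ with $0<\theta\le1/(4n+8)$, then (2) is again at least $U\ell$. Our error is $O(U\ell\,T^{-(2n+1)\theta})$.
3. If $f=T\Phi$ with $\Phi$ and $g$ fixed, then (2) has order $T^{-n-1}$. Our error is $o(T^{-n-1})$, since the top derivatives admit a modulus with $\omega(0+)=0$. It is $O(T^{-n-1-\theta/2})$ if they are $\theta$-Hölder.

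### The general theorem

Fix integers $d\ge1$, $q\ge2$ and $k,m\ge0$, and a constant $A\ge1$. Put $p=k+m+q+1$, and fix an integer $K\ge2p+d$. Fix $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ on $|x|\le\frac12$. In Theorems 2 and 3, implied constants depend only on these data.

Let $D\subset\mathbb R^d$ be compact and convex, with the stationary point $0$ in its interior. Let $\omega_1,\omega_2$ be moduli, and let $0<\ell\le\min(M,N)$. Assume that on $D$
$$\|g\|_{k,\omega_1,N}\le U,\qquad\|\nabla^qf\|_{m,\omega_2,M}\le A\ell^{-q},\tag{H1}$$
$$\nabla^jf(0)=0\quad(1\le j<q),\qquad|\nabla f(x)|\ge A^{-1}\ell^{-q}|x|^{q-1}.\tag{H2}$$
The nondegenerate case is $q=2$. Define the local wavelength $h$ and the error density $E=E_1+E_2$ by
$$h(x)=\ell\Big(1+\frac{|x|}\ell\Big)^{1-q},\qquad E_1=\Big(\frac hN\Big)^k\omega_1\Big(\frac hN\Big),\qquad E_2=\Big(\frac h\ell\Big)^q\Big(\frac hM\Big)^m\omega_2\Big(\frac hM\Big).$$

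Let $f_x$ and $g_x$ be the Taylor polynomials of $f$ and $g$ at $x$, of degrees $q+m$ and $k$. *The subscript is held fixed when these polynomials are differentiated.* Write
$$f_0=f(0)+Q+Q_1+\dots+Q_m,$$
where $Q$ and $Q_s$ are homogeneous of degrees $q$ and $q+s$. With a small constant $c>0$, chosen in Section 4, put
$$w(x)=1-\chi(x/\ell),\qquad f^*=f(0)+Q+\chi\Big(\frac x{cM}\Big)(Q_1+\dots+Q_m),$$
$$\sigma=e(f^*)\big\{(1-w)g_0+L_{f^*}^K(wg_0)\big\},\qquad\mathbf B(x)=B_K(f_x,wg_x)(x).$$
The function $\sigma$ depends only on the Taylor polynomials at $0$. For $|x|\ge\ell$, the vector $\mathbf B(x)$ is the usual boundary term $B_K(f,g)(x)$, with derivatives beyond the assumed orders replaced by zero.

The stationary phase series is
$$S=e(f(0))\lim_{r\to\infty}\int_{\mathbb R^d}\chi(x/r)\,P\,e(Q)\,dx,\qquad P=g_0\sum_{j=0}^m\frac1{j!}\,\partial_t^j\Big|_{t=0}e\Big(\sum_{s=1}^mt^sQ_s\Big).$$
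Here $P$ is a polynomial, so for $q=2$ this is the usual finite sum of Gaussian moments.

**Theorem 2.** *Assume (H1) and (H2). Let $\Omega\subset D$ be any Lipschitz domain, with outer normal $\mathbf n$, and put*
$$\mathcal E=U\int_\Omega E+U\int_{\partial\Omega}hE.$$

*(a) Whatever the position of $0$ relative to $\Omega$,*
$$\int_\Omega g\,e(f)=\int_\Omega\sigma+\int_{\partial\Omega}\mathbf B\cdot\mathbf n+O(\mathcal E).$$

*(b) If $\rho=\operatorname{dist}(0,\partial\Omega)/\ell\ge1$, then $\int_\Omega\sigma=\mathbf 1_\Omega(0)\,S+O(\mathcal E+U\ell^d\rho^{d+k-K})$.*

*(c) If $\Omega$ is convex and contains $\{|x|<\ell\}$, then $\mathcal E\le(d+1)\,U\int_\Omega E$.*

**Theorem 3.** *Let $A$ be sufficiently large in terms of $d$ and $q$. Let $U$, $\omega_1$, $\omega_2$ and $\ell\le\min(M,N)$ be arbitrary. Let $\Omega$ be any bounded open convex set containing $\{|x|<\ell\}$. There are two pairs $(f,g)$ and $(\hat f,\hat g)$ of smooth real functions which satisfy (H1) and (H2) on $\mathbb R^d$, coincide outside a compact subset of $\Omega\setminus\{0\}$, and satisfy*
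$$\Big|\int_\Omega g\,e(f)-\int_\Omega\hat g\,e(\hat f)\Big|\gg U\int_\Omega E.$$
*For $q=2$, both phases have Hessian at least $\frac12\ell^{-2}I$.*

Thus, among all formulas that use only the germs of $f$ and $g$ at $0$ and along $\partial\Omega$, the least worst-case error has order exactly $U\int_\Omega E$. In particular, $\mathcal E_0$ in Theorem 1 is optimal whenever both endpoints are at distance at least $\ell$ from $\gamma$.

**Example.** Fix a convex domain $\Omega\ni0$. Take $f=\lambda\Phi$, with $g$ bounded in the Hölder space $C^a$ and $\Phi$ bounded in $C^b$, where $b\ge q$. Then $\ell=\lambda^{-1/q}$ and $E=h^a+\lambda h^b$. As $\lambda\to\infty$, the optimal error has order $\Theta_a+\lambda\Theta_b$, where
$$\Theta_s=\begin{cases}\lambda^{-(s+d)/q},&(q-1)s>d,\\ \lambda^{-s}\log\lambda,&(q-1)s=d,\\ \lambda^{-s},&(q-1)s<d.\end{cases}$$
So for $q=2$ and $r\ge1$, the remainder $O(\lambda^{-r})$ holds uniformly if and only if
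$$a\ge\max(r,\,2r-d)\quad\text{and}\quad b\ge\max(r+1,\,2r+2-d),$$
where the first inequality must be strict if $r=d$, and the second if $r+1=d$.

### The threshold for the uniform estimate

For $0<t\le1$ put $\mu_1(t)=1$, $\mu_2(t)=1/\log(e/t)$, and $\mu_d(t)=t^{d/2-1}$ for $d\ge3$.

**Theorem 4.** *Let $D$ be the closed unit ball of $\mathbb R^d$, and fix $k,m,\omega_1,\omega_2$. The following are equivalent.*

*(i) Uniformly for $\lambda>0$, for $\psi$ supported in the interior of $D$, and for real $\Phi$ with injective gradient and nonsingular Hessian on $D$,*
$$\Big|\int\psi\,e(\lambda\Phi)\Big|\ll\lambda^{-d/2}\,\frac{\|\nabla^2\Phi\|_{m,\omega_2,1}^{d/2}\,\|\psi\|_{k,\omega_1,1}}{\inf_D|\det\nabla^2\Phi|}.$$

*(ii) For $0<t\le1$ we have $t^k\omega_1(t)\ll t^{d/2}$ and $t^m\omega_2(t)\ll\mu_d(t)$.*

For $d\ge3$ the threshold is therefore $\psi\in C^{d/2}$ and $\Phi\in C^{d/2+1}$, with both endpoints included. For $d=2$ a $C^2$ bound on $\Phi$ is not enough, and the exact condition is log-Hölder continuity of the Hessian.

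### Method

We smooth $f$ and $g$ at the variable scale $h(x)$. This changes the integrand by $O(UE)$. We can then integrate by parts as often as we like. Every derivative in (1) comes with a factor $h$, so the large derivatives of the smoothed functions again contribute only $O(UE)$.

The smoothing is Whitney's patching of Taylor polynomials. Smoothing at a frequency-dependent scale is familiar from the theory of rough symbols. The deformation of the phase in Section 4 is in the spirit of the proof of [7, Theorem 7.7.5]. Amplitudes that resonate with the phase, as in Section 6, were used for a different sharpness statement in [10].

## 3. Three lemmas

After a dilation and a rescaling of $g$, we may take $\ell=U=1$. Put $\varepsilon=1/N\le1$ and $\delta=1/M\le1$. Then
$$E_1=(\varepsilon h)^k\omega_1(\varepsilon h)\le1,\qquad E_2=h^q(\delta h)^m\omega_2(\delta h)\le h^q.$$
Constants in derivative bounds may depend on the order of the derivative.

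In this section $K\ge1$ is arbitrary. We assume (H1). In place of (H2) and the formula for $h$, we assume only that $h:D\to(0,1]$ is continuous and satisfies
$$h(x)\asymp h(z)\ \text{ if }|x-z|\le1,\qquad1+|\nabla f|\asymp h^{-1},\qquad|\nabla^jf|\ll h^{-1}\quad(1\le j\le q+m).\tag{W}$$
Since $D$ is convex, it follows that $h(x)\asymp h(z)$ whenever $|x-z|\ll1$.

For $x,z\in D$, Taylor's formula gives
$$\begin{aligned}|\nabla^j(g_x-g_z)(x)|&\ll|x-z|^{k-j}\varepsilon^k\omega_1(\varepsilon|x-z|)&&(j\le k),\\ |\nabla^j(f_x-f_z)(x)|&\ll|x-z|^{q+m-j}\delta^m\omega_2(\delta|x-z|)&&(j\le q+m).\end{aligned}\tag{4}$$
For larger $j$ the left sides vanish.

**Lemma 1.** *Fix $c_0>0$. There are smooth functions $\tilde f$ (real) and $\tilde g$ near $D$ such that, for all $x\in D$ and $j\ge0$,*
$$|\nabla^j(\tilde f-f_x)(x)|+|\nabla^j(\tilde g-g_x)(x)|\ll_{c_0}h(x)^{-j}E(x),\qquad|\nabla\tilde f(x)-\nabla f(x)|\le c_0/2.$$

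*Proof.* Let $0<\kappa\le\frac12$. Until $\kappa$ is chosen, constants are independent of it. Take a maximal family of disjoint balls with centres $x_\nu\in D$ and radii $\kappa h(x_\nu)$. The family is finite.

For $x\in D$, the ball with centre $x$ and radius $\kappa h(x)$ meets one of these balls. Hence $|x-x_\nu|\le C\kappa h(x_\nu)$ for some $\nu$. So the functions
$$\theta_\nu(x)=\chi\Big(\frac{x-x_\nu}{2C\kappa h(x_\nu)}\Big)$$
have sum at least $1$ on $D$.

If $x\in D\cap\operatorname{supp}\theta_\nu$, then $h(x_\nu)\asymp h(x)$ and $|x-x_\nu|\ll\kappa h(x)$. Comparing volumes shows that there are $O(1)$ such $\nu$. Therefore $\varphi_\nu=\theta_\nu/\sum_{\nu'}\theta_{\nu'}$ is a smooth partition of unity near $D$, with $|\nabla^j\varphi_\nu|\ll(\kappa h)^{-j}$ on $D$.

Put $\tilde f=\sum\varphi_\nu f_{x_\nu}$ and $\tilde g=\sum\varphi_\nu g_{x_\nu}$. Then $\tilde f-f_x=\sum\varphi_\nu(f_{x_\nu}-f_x)$, and likewise for $g$. Leibniz's rule, (3) and (4) give
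$$|\nabla^j(\tilde f-f_x)(x)|\ll\kappa^{q+m-j}h^{-j}E_2,\qquad|\nabla^j(\tilde g-g_x)(x)|\ll\kappa^{k-j}h^{-j}E_1.$$
For $j=1$ the first bound is $O(\kappa)$. Choose $\kappa$ to be a sufficiently small constant. ∎

The next lemma concerns smooth functions at a single point $x$, with $h=h(x)$. Write
$$[u]=\max_{0\le j\le K+1}|\nabla^ju(x)|,\qquad[u]_h=\max_{0\le j\le K+1}h^j|\nabla^ju(x)|.$$
Call a real function $\phi$ *tame at $x$* if $h|\nabla\phi(x)|\asymp1$ and $h|\nabla^j\phi(x)|\ll1$ for $2\le j\le K+1$.

**Lemma 2.** *Let $\phi$ be tame at $x$, and let $\psi$ be real. The following hold at $x$.*

*(i) $L_\phi^Ku\ll h^K[u]$. If $\psi$ is also tame, then $L_\phi^Ku-L_\psi^Ku\ll h^K[u]\,[\phi-\psi]$.*

*(ii) Suppose $[u]\ll1$, $h|\nabla\psi|\asymp1$ and $[\phi-\psi]_h+[u-v]_h\le\tau$, where $\tau=O(1)$. Then*
$$e(\phi)L_\phi^Ku-e(\psi)L_\psi^Kv\ll\tau,\qquad B_K(\phi,u)-B_K(\psi,v)\ll h\tau.$$

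*Proof.* We claim that $L_\phi^ju$ is a fixed finite sum of terms
$$\Gamma(\nabla\phi)\,\partial^{\nu_0}u\prod_{r=1}^s\partial^{\nu_r}\phi,\qquad|\nu_0|+\dots+|\nu_s|=j+s,\qquad|\nu_1|,\dots,|\nu_s|\ge2,$$
where $\Gamma$ is smooth on $\mathbb R^d\setminus\{0\}$ and homogeneous of degree $-(j+s)$.

This follows by induction on $j$. Applying $L_\phi$ first lowers the degree of $\Gamma$ by one and then differentiates. The derivative either raises one $|\nu_r|$ by one, or falls on $\Gamma$. In the second case it lowers the degree again and creates a new factor of order two.

By homogeneity, such a term equals both
$$h^j\,\Gamma(h\nabla\phi)\,\partial^{\nu_0}u\prod_{r=1}^s(h\,\partial^{\nu_r}\phi)\qquad\text{and}\qquad\Gamma(h\nabla\phi)\,(h^{|\nu_0|}\partial^{\nu_0}u)\prod_{r=1}^s(h^{|\nu_r|}\partial^{\nu_r}\phi).$$
The function $\Gamma$ is bounded and Lipschitz on $\{|\xi|\asymp1\}$. The first expression therefore gives (i).

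In the second expression every factor is $O(1)$, and changes by $O(\tau)$ when $(\phi,u)$ is replaced by $(\psi,v)$. The same is true of $e(\phi)$ and of $h\nabla\phi/|h\nabla\phi|^2$. This gives (ii). ∎

**Lemma 3.** *Let $w$ be any smooth function near $D$ with $|\nabla^jw|\ll1$ on $D$ for all $j\ge0$. Suppose $|\nabla f|\ge c_0$ on $D\cap\operatorname{supp}w$. There is a smooth vector field $V$ near $D$ such that, at every $x\in D$,*
$$wg\,e(f)=\operatorname{div}V+e(f)L_{f_x}^K(wg_x)+O(E),\qquad V=B_K(f_x,wg_x)+O(hE).$$
*Moreover $L_{f_x}^K(wg_x)\ll h^K$ at $x$.*

*Proof.* Take $\tilde f,\tilde g$ from Lemma 1. On $D\cap\operatorname{supp}w$ we have $|\nabla\tilde f|\asymp|\nabla f|\asymp h^{-1}$. Hence $V=B_K(\tilde f,w\tilde g)$ is smooth near $D$, and (1) gives
$$w\tilde g\,e(\tilde f)=\operatorname{div}V+e(\tilde f)L_{\tilde f}^K(w\tilde g).$$
By Lemma 1 the left side is $wg\,e(f)+O(E)$.

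Off $\operatorname{supp}w$ there is nothing to prove. At $x\in D\cap\operatorname{supp}w$, the polynomial $f_x$ is tame by (W), and
$$[wg_x]\ll1,\qquad[f_x-\tilde f]_h+[wg_x-w\tilde g]_h\ll E\le2.$$
Lemma 2 now gives all three assertions. ∎

## 4. Proof of Theorem 2

We keep $\ell=U=1$ and may assume $f(0)=0$. Write $\langle x\rangle=1+|x|$, so that $h=\langle x\rangle^{1-q}\le\langle x\rangle^{-1}$.

By (H1) and (H2), $|\nabla^jf|\ll|x|^{q-j}$ for $j\le q$, and $|\nabla^jf|\ll1$ for $q\le j\le q+m$. Together with the lower bound in (H2), this gives (W). Put $\eta=E(0)$. By (3),
$$E\ge\eta h^p,\qquad\eta\ge\delta^{m+1}.\tag{5}$$

**Step 1: the model phases.** For $0\le t\le1$ and $x\in\mathbb R^d$, put
$$\phi_t(x)=Q(x)+\chi(t\delta x/c)\sum_{s=1}^mt^sQ_s(x).$$
Thus $\phi_0=Q$ and $\phi_1=f^*$. The coefficients of $Q_s$ are $O(\delta^s)$. Letting $x\to0$ along rays in (H2) gives $|\nabla Q|\ge A^{-1}|x|^{q-1}$.

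On the support of the cutoff we have $t\delta|x|\le c$. Hence $|\nabla\phi_t-\nabla Q|\ll c|x|^{q-1}$, uniformly for $c\le1$. Fix $c$ so small that
$$|\nabla\phi_t|\ge(2A)^{-1}|x|^{q-1}.$$

On the same support, $t\delta\ll\langle x\rangle^{-1}$. So Leibniz's rule gives
$$|\partial_t^s\nabla^j\phi_t|\ll\delta^s\langle x\rangle^{q+s-j}\qquad(s,j\ge0).\tag{6}$$
In particular, $\phi_t$ is tame at every $x$ with $|x|\ge\frac12$, uniformly in $t$.

**Step 2: proof of (a).** We claim that at every $x\in D$,
$$[g_x-g_0]+[f_x-f^*]\ll\eta\langle x\rangle^p\le\eta h^{-p}.\tag{7}$$
By (3) and (4), this bound holds for $[g_x-g_0]$ and for $[f_x-f_0]$. If $\delta|x|<c/2$, then $f^*=f_0$ near $x$, and (7) follows. Otherwise $\delta\langle x\rangle\gg1$, and
$$[f_x]+[f^*]\ll\langle x\rangle^q\ll\delta^{m+1}\langle x\rangle^{q+m+1}\le\eta\langle x\rangle^p.$$
This proves (7).

At $x\in D\cap\operatorname{supp}w$, write
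$$\begin{aligned}e(f)L_{f_x}^K(wg_x)-e(f^*)L_{f^*}^K(wg_0)={}&\big(e(f)-e(f^*)\big)L_{f_x}^K(wg_x)\\&+e(f^*)\big(L_{f_x}^K-L_{f^*}^K\big)(wg_x)\\&+e(f^*)L_{f^*}^K\big(w(g_x-g_0)\big).\end{aligned}$$
By Lemma 2(i) and (7), each term is $O(\eta h^{K-p})$. This is $O(E)$ by (5), since $K\ge2p$.

On the support of $1-w$ we have $h\asymp1$. There (5) and (7) give $g\,e(f)-g_0e(f^*)\ll\eta\ll E$.

Combine these estimates with Lemma 3, taking $c_0=2^{1-q}/A$. We obtain, pointwise on $D$,
$$g\,e(f)=\sigma+\operatorname{div}V+O(E),\qquad V=\mathbf B+O(hE).$$
The divergence theorem gives (a).

**Step 3: proof of (b).** Let $u$ be smooth on $\mathbb R^d$, with $|\nabla^ju|\ll_j\langle x\rangle^{n_0}$ for all $j$ and some fixed $n_0$. Write $\chi_r=\chi(\cdot/r)$ for $r\ge1$. For any integer $K'>n_0+d$, (1) gives
$$\int\chi_ru\,e(\phi_t)=\int e(\phi_t)\big\{(1-w)\chi_ru+L_{\phi_t}^{K'}(w\chi_ru)\big\}.\tag{8}$$
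By Lemma 2(i), the integrand on the right is $O(\langle x\rangle^{n_0-K'})$. So (8) is $O(1)$ uniformly in $r$ and $t$. It has a limit as $r\to\infty$, by dominated convergence. In particular $S$ exists. Taking $u=g_0$, $t=1$ and $K'=K$, we also get
$$\sigma\ll\langle x\rangle^{k-K},\qquad\int_{\mathbb R^d}\sigma=\lim_{r\to\infty}\int\chi_rg_0\,e(f^*).\tag{9}$$

For fixed $x$, the cutoff in $\phi_t$ equals $1$ when $t$ is small. Taylor's formula in $t$ therefore reads
$$g_0e(f^*)-P\,e(Q)=\frac1{m!}\int_0^1(1-t)^m\,g_0\,\partial_t^{m+1}e(\phi_t)\,dt.$$
By (6), $g_0\,\partial_t^{m+1}e(\phi_t)=\delta^{m+1}u_t\,e(\phi_t)$, where every $x$-derivative of $u_t$ is $O(\langle x\rangle^{k+(q+1)(m+1)})$. Multiply by $\chi_r$, integrate, and use the uniform bound for (8). Letting $r\to\infty$ gives
$$\int_{\mathbb R^d}\sigma=S+O(\delta^{m+1}).$$

The ball $\{|x|<\rho\}$ lies inside $\Omega$ if $0\in\Omega$, and is disjoint from $\Omega$ otherwise. By (9), the integral of $|\sigma|$ outside this ball is $O(\rho^{d+k-K})$. If $0\in\Omega$, then $\Omega$ contains the unit ball, so $\delta^{m+1}\ll\int_\Omega E$ by (5). This proves (b).

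**Step 4: proof of (c).** On $\partial\Omega$ we have $x\cdot\mathbf n\ge1\ge h$. Since $E$ is radially nonincreasing,
$$\int_\Omega E=\int_{\partial\Omega}(x\cdot\mathbf n)\int_0^1E(tx)\,t^{d-1}\,dt\ \ge\ \frac1d\int_{\partial\Omega}hE.$$
This proves (c). ∎

## 5. Proof of Theorem 1

Normalise so that $\ell=U=1$, $\gamma=0$ and $f(0)=0$. Write $\|\cdot\|=\|\cdot\|_{k,\omega,N}$.

**Step 1: regularity of $G$.** Let $\mathcal C$ be the class of functions that are $O(1)$ and whose increments are $O(\omega(|x-z|/N))$. This class is closed under sums and products. It is also closed under fixed real powers of functions that are $\gg1$.

Since $\min(1,t)\le\omega(t)$, we have $\|u\|\ll1$ if and only if $N^ju^{(j)}\in\mathcal C$ for all $j\le k$. By the product and chain rules, the condition $\|u\|\ll1$ is preserved by the same operations.

Put
$$v_1(x)=\frac{f'(x)}x=\int_0^1f''(tx)\,dt,\qquad v_2(x)=\frac{2f(x)}{x^2}=2\int_0^1(1-t)f''(tx)\,dt.$$
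Both functions are at least $1/A$ and have norm at most $A$. We have $y=x\sqrt{v_2}$ and $y'=v_1/\sqrt{v_2}$, including at $x=0$. Thus $v=1/y'$ satisfies $v\asymp1$ and $\|v\|\ll1$.

For $j\le k$,
$$G^{(j)}(y(x))=\Big(v\frac d{dx}\Big)^j(vg),$$
so $N^jG^{(j)}\circ y\in\mathcal C$. Since $y$ is bi-Lipschitz, (3) gives
$$\|G\|\ll1.\tag{10}$$
This step did not use the assumption $\ell\le N$.

**Step 2: the Taylor remainder.** Put $Q(y)=y^2/2$, $y_-=y(\alpha)$ and $y_+=y(\beta)$. Our integral is $\int_{y_-}^{y_+}G\,e(Q)$. Apply Theorem 2(a) to $(Q,G)$ on $[y_-,y_+]$, with $q=2$, $m=k$, $M=N$ and $\omega_1=\omega_2=\omega$.

Here $E\le2(\varepsilon h)^k\omega(\varepsilon h)$ with $h=1/(1+|y|)$, and $|y_\pm|\ll\beta-\alpha$. Also $\eta_0:=\varepsilon^k\omega(\varepsilon)\ll\mathcal E_0$. Hence $\mathcal E\ll\mathcal E_0$.

The model phase is $Q$ itself, so $\sigma=G_0e(Q)-B_K(Q,wG_0)'$ by (1). Theorem 2(a) becomes
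$$\int_{y_-}^{y_+}(G-G_0)\,e(Q)=\Big[B_K\big(Q,w(G_y-G_0)\big)(y)\Big]_{y_-}^{y_+}+O(\mathcal E_0).\tag{11}$$

We claim that the boundary function in (11) equals $B_J(Q,G-G_0)(y)+O(\eta_0)$ for all $y\ne0$. The function $H_j(Q,u)$ is a linear combination of $u^{(s)}y^{s+1-2j}$ with $0\le s<j$. So (3), (4) and (10) give
$$H_j(Q,G_y-G_0)(y)\ll\eta_0\,|y|^{k+1-2j}\max(1,|y|).\tag{12}$$
For $j\le J$, the left side equals $H_j(Q,G-G_0)(y)$.

- If $|y|\ge1$, then $w=1$ near $y$. The terms with $j>J$ are $O(\eta_0)$ by (12), because $k+2-2j\le0$.
- If $|y|<1$, then $B_J(Q,G-G_0)\ll\eta_0$ by (12), because $k+1-2J\ge0$. The boundary function in (11) vanishes for $|y|<\frac12$, and is $O(\eta_0)$ for $\frac12\le|y|<1$ by (4).

This proves the claim. Therefore
$$\int_{y_-}^{y_+}(G-G_0)\,e(Q)=\big[B_J(Q,G-G_0)\big]_{y_-}^{y_+}+O(\mathcal E_0).\tag{13}$$

**Step 3: the polynomial part.** We have $L_Qy^s=-\frac{s-1}{2\pi i}\,y^{s-2}$, and so $L_Q^s1=(2s-1)!!\,(2\pi i)^{-s}y^{-2s}$. Apply (1) to the two tails of the Fresnel integral $\int_{\mathbb R}e(Q)=e(\frac18)$. For $s\ge0$ this gives
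$$\int_{y_-}^{y_+}e(Q)=e(\tfrac18)-R_s(|y_-|)-R_s(y_+)+\big[B_s(Q,1)\big]_{y_-}^{y_+}.\tag{14}$$

If $s\le k$ is odd, then $L_Q^Jy^s=0$ and every $H_j(Q,y^s)$ is a polynomial. Hence $B_J(Q,y^s)$ is a primitive of $y^se(Q)$ on $\mathbb R$.

If $s=2j\le k$, then $H_1,\dots,H_j$ are polynomials, and $L_Q^jy^{2j}$ is the constant $(2j-1)!!\,(i/2\pi)^j$. Use (1) with $j$ terms, and then (14) with $J-j$ terms.

Summing over the monomials of $G_0$ gives the exact identity
$$\int_{y_-}^{y_+}G_0\,e(Q)=\sum_{0\le j\le k/2}a_j\big\{e(\tfrac18)-R_{J-j}(|y_-|)-R_{J-j}(y_+)\big\}+\big[B_J(Q,G_0)\big]_{y_-}^{y_+}.$$

Add this to (13). As observed in [11], $H_j(Q,G)(y(x))=H_j(f,g)(x)$. Indeed, the relations $H_1=g\,dx/(2\pi i\,df)$ and $H_{j+1}=-dH_j/(2\pi i\,df)$ do not depend on the coordinate. This proves the formula. The bound for $\mathcal E_0$ when $k\ge2$ follows from $\int_1^\infty t^{-k}dt\le1$. ∎

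**Deduction of the theorem of McKee, Sun and Ye.** Assume their hypotheses. Since $T\ge1$, we have $\ell\le M$. Take $k=2n+1$ and $\omega\equiv1$, so that $J=n+1$. Put $N_0=\min(M,N)$.

If $N_0\ge\ell$, apply Theorem 1 at scale $N_0$. Otherwise apply it at scale $\ell$, with $U(\ell/N_0)^k$ in place of $U$. In both cases $\mathcal E_0\ll U\ell(\ell/N_0)^{2n+1}$, which is the last term of (2).

By (10), $a_j\ll U\ell(\ell/N_0)^{2j}$. One integration by parts gives $R_s(Y)\ll Y^{-2s-1}$ for all $Y>0$. An endpoint at distance $\Delta\le M$ from $\gamma$ has $|y|\asymp\Delta/\ell$. Its $R$-terms therefore contribute
$$\ll U\ell^{2n+4}\sum_{j=0}^nN_0^{-2j}\Delta^{2j-2n-3}\ll U\ell^{2n+4}\big(\Delta^{-2n-3}+N^{-2n}\Delta^{-3}\big).$$
This proves (2) without its first term.

## 6. Proof of Theorem 3

Take $\ell=U=1$ and $Q(x)=(x_1^q+\dots+x_d^q)/q$. Then $|\nabla Q|\asymp|x|^{q-1}$.

**Construction.** Put $Z=\frac12\Omega\setminus\{|x|<\frac14\}$. Let $\zeta\ge0$ be a fixed smooth function of integral $1$, supported in $\{|x|<\frac18\}$. For $\nu=1,2$ and a small constant $c_1>0$, put
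$$b_\nu=c_1(E_\nu\mathbf 1_Z)*\zeta.$$
By convexity, $\frac12\Omega+\{|x|<\frac12\}\subset\Omega$. So $b_\nu$ has compact support in $\Omega\setminus\{0\}$.

The function $E_\nu$ is radially nonincreasing, and its values on any unit ball are comparable. Also $Z$ contains the annulus $\frac14\le|x|<\frac12$. Hence
$$|\nabla^jb_\nu|\ll c_1E_\nu,\qquad\int b_\nu=c_1\int_ZE_\nu\gg c_1\int_{\Omega/2}E_\nu\ge2^{-d}c_1\int_\Omega E_\nu.$$

Choose $\tau_\nu\in\{0,\pi/2\}$ so that $\vartheta_\nu=2\pi Q+\tau_\nu$ satisfies $\int b_\nu\sin^2\vartheta_\nu\ge\frac12\int b_\nu$. Put $u_\nu=b_\nu\sin\vartheta_\nu$. Since $|\nabla^jQ|\ll h^{-1}$ for $j\ge1$,
$$|\nabla^ju_\nu|\ll c_1h^{-j}E_\nu\qquad(j\ge0).\tag{15}$$

**Admissibility.** We show that $\|u_1\|_{k,\omega_1,N}\ll c_1$. For $j\le k$, (15) gives $|\nabla^ju_1|\ll c_1\varepsilon^j$. It also gives
$$|\nabla^ku_1|\ll c_1\varepsilon^k\omega_1(\varepsilon h),\qquad|\nabla^{k+1}u_1|\ll c_1\varepsilon^k\omega_1(\varepsilon h)/h.$$
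Let $t=|x-z|>0$. If $h\ge t$ on the segment from $x$ to $z$, integrate the second bound and use that $\omega_1(s)/s$ is nonincreasing. Otherwise $h\le qt$ at both $x$ and $z$, because $h$ is $(q-1)$-Lipschitz, and we use the first bound. In both cases
$$|\nabla^ku_1(x)-\nabla^ku_1(z)|\ll c_1\varepsilon^k\omega_1(\varepsilon t).$$

The same argument gives $\|\nabla^qu_2\|_{m,\omega_2,M}\ll c_1$. As $u_2$ vanishes near $0$, it follows that $|\nabla u_2|\ll c_1|x|^{q-1}$.

Fix $c_1$ small enough. Then $0\le b_2\le1$, and the four pairs
$$(Q,0),\qquad(Q,u_1),\qquad(Q,1),\qquad\Big(Q+\frac{u_2}{2\pi},\,1\Big)$$
satisfy (H1) and (H2). For $q=2$, their phases have Hessian at least $\frac12I$.

**The lower bound.** For the first two pairs,
$$\operatorname{Im}\Big(e^{i\tau_1}\int_\Omega u_1e(Q)\Big)=\int b_1\sin^2\vartheta_1\gg\int_\Omega E_1.$$
For the last two, use the inequality $\cos\vartheta-\cos(\vartheta+u)\ge u\sin\vartheta-u^2/2$. It gives
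$$\operatorname{Re}\Big(e^{i\tau_2}\int_\Omega\Big\{e(Q)-e\Big(Q+\frac{u_2}{2\pi}\Big)\Big\}\Big)\ge\int\Big(b_2-\frac{b_2^2}2\Big)\sin^2\vartheta_2\gg\int_\Omega E_2.$$
One of $\int_\Omega E_1$ and $\int_\Omega E_2$ is at least $\frac12\int_\Omega E$. The corresponding two pairs prove the theorem. ∎

## 7. Proof of Theorem 4

**(ii) implies (i).** The inequality in (i) is homogeneous in $\psi$ and invariant under $(\lambda,\Phi)\mapsto(t\lambda,\Phi/t)$. So we may assume that both norms equal $1$. Then $\Lambda=\inf_D|\det\nabla^2\Phi|\le1$, and the case $\lambda\le1$ is trivial.

Let $\lambda>1$ and $\varepsilon=\lambda^{-1/2}$. On the ball $D'=\varepsilon^{-1}D$, put $f(x)=\lambda\Phi(\varepsilon x)$ and $g(x)=\psi(\varepsilon x)$. We must show that $\int_{D'}g\,e(f)\ll1/\Lambda$.

Hypothesis (H1) holds with $q=2$, $\ell=U=A=1$ and $M=N=1/\varepsilon$. Since $|\nabla^2f|\le1$, condition (W) holds with
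$$h=(1+|\nabla f|)^{-1}.$$

Take $\tilde f$ from Lemma 1 with $c_0=\frac12$, and put $w=1-\chi(\nabla\tilde f/2)$. On $\operatorname{supp}w$ we have $|\nabla f|\ge\frac34$. On $\operatorname{supp}(1-w)$ we have $h\asymp1$, so all derivatives of $\tilde f$ of positive order are bounded there. Hence all derivatives of $w$ are bounded, and $1-w\ll h^{d+1}$.

Apply Lemma 3 with $K=d+1$. Since $g_x=0$ for $x\in\partial D'$, the divergence theorem gives
$$\int_{D'}g\,e(f)\ll\int_{D'}(h^{d+1}+E)+\int_{\partial D'}E\ll\int_{D'}(h^{d+1}+E).$$
The last step holds because $D'$ has radius at least $1$ and the values of $E$ on any unit ball are comparable. By (ii),
$$E\ll(\varepsilon h)^{d/2}+h^2\mu_d(\varepsilon h).$$

Substitute $\xi=\nabla f(x)$. This map is injective, its Jacobian is at least $\Lambda$ in absolute value, and its image lies in a ball of radius $1/\varepsilon$. Our majorant is a nonincreasing function of $|\xi|$, so its integral over such a ball is largest when the ball is centred at $0$. Therefore
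$$\int_{D'}g\,e(f)\ll\frac1\Lambda\int_1^{1+1/\varepsilon}\Big\{r^{-d-1}+(\varepsilon/r)^{d/2}+r^{-2}\mu_d(\varepsilon/r)\Big\}r^{d-1}\,dr.$$
The first two terms contribute $O(1)$ to the integral. So does the third:

- for $d=1$ it contributes at most $\int_1^\infty r^{-2}dr$;
- for $d=2$ it contributes at most $\log(1+1/\varepsilon)/\log(e/\varepsilon)\le1$;
- for $d\ge3$ it contributes $\varepsilon^{d/2-1}\int_1^{1+1/\varepsilon}r^{d/2-2}dr\ll1$.

This proves (i).

**(i) implies (ii).** Let $\lambda\ge4$. Apply Theorem 3 with $q=2$, $M=N=U=1$, $\ell=\lambda^{-1/2}$ and $\Omega=\{|x|<\frac12\}$. For each of the two pairs, (i) applies to $\Phi=f/\lambda$ and $\psi=\chi g$, and gives the bound $O(\lambda^{-d/2})$. The two integrands agree outside $\Omega$, and $\chi=1$ on $\Omega$. Hence $\int_\Omega E\ll\lambda^{-d/2}$.

Put $t=1/\lambda$. On $\Omega$ we have $h=(\sqrt\lambda+\lambda|x|)^{-1}\ge t$. Therefore
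$$t^k\omega_1(t)+t^m\omega_2(t)\int_\Omega\lambda h^2\ll t^{d/2}.$$
The integral is $\gg t$ in every dimension, and is $\gg t\log(e/t)$ when $d=2$. For $d=1$ the condition on $\omega_2$ is automatic. This proves (ii) for $t\le\frac14$, and the range $\frac14\le t\le1$ is trivial. ∎
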